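\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\trans}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cG}{\mathcal G}
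\newcommand{\cO}{\mathcal O}

\title{Baker-Akhiezer reconstruction on every spectral level\\
of the canonical multiwave Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the canonical multiwave Hamiltonians with three-wave
interactions for all initial modes. Hesketh recently obtained their
Baker-Akhiezer solution for generic data, leaving open singular spectral
levels and nonsemisimple moment blocks. We show that every solution is
one Darboux transform of a direct sum of scalar Baker-Akhiezer solutions
and their parameter derivatives, carried by the normalized components
of the spectral curve. That curve may be singular, reducible or
nonreduced. The transform is given by an explicit matrix whose size is
at most the number of mode pairs times the size of the largest Jordan
block of the Lax pencil. On every level the commuting flows span the
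Jacobians of all components, and we determine exactly which trajectories
are rational in time and exponentials. We also prove that every bounded
solution, including every solution of a decay form, approaches a
quasi-periodic solution with error $O(1/t)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Baker-Akhiezer (BA) functions turn a line bundle on an algebraic curve
into a solution of a Lax equation \cite{Krichever}. For polynomial Lax
matrices with smooth spectral curve the method is complete. Reyman and
Semenov-Tian-Shansky derived it from a factorization problem \cite{RS},
Beauville identified the reduced level sets with affine parts of
Jacobians \cite{Beauville}, and Gavrilov restored the phases by means of
generalized Jacobians \cite{Gavrilov}. Adams, Harnad and Hurtubise
allowed the singularities that are forced on the generic curves of their
moment-map systems \cite{AHH}.

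The cubic multiwave Hamiltonians of Menyuk, Chen and Lee \cite{MCL} and
of Jiang and Rauch-Wojciechowski \cite{JRW} belong to this class.
Hesketh established a BA correspondence for them in three parts
\cite{Hesketh}. BA data on a smooth curve yield mode solutions,
Zariski-generic initial modes yield BA data, and the commuting flows span
the Jacobian of a birationally realized curve. His Discussion leaves
singular levels and nonsemisimple moment blocks open. The excluded data
already contain the separatrix of the ordinary three-wave interaction.

Several kinds of degenerate curve are understood. Izosimov described the
isospectral sets of nodal curves when the leading matrix has simple
spectrum \cite{Izosimov}. Inoue, Vanhaecke and Yamazaki integrated the
most singular fibre of the Mumford system \cite{IVY}. Klein, L\"ubcke,
Schmidt and Simon constructed BA functions for generalized divisors on
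reduced singular curves \cite{KLSS}, and Biswas and Hurtubise constructed
theta functions for singular curves \cite{BH}. The link between Darboux
transformations and singular curves goes back at least to Ehlers and
Kn\"orrer \cite{EK}. These works concern rank-one data on reduced curves.
Arbitrary initial modes also produce nonreduced curves, on which the
eigenvectors can form a stable bundle of higher rank or can be accompanied
by Jordan chains of unequal lengths. For bundles on a smooth curve, the
closest work is that of Ball, Clancey and Vinnikov, who trivialize matrix
factors of automorphy with scalar theta functions \cite{BCV}.

\subsection{Our contribution}

We remove the genericity hypothesis from Hesketh's reconstruction
theorem. Our method avoids any analysis of the singularities. Over the
field of rational functions of the spectral parameter, a Lax pencil is
determined up to similarity by its elementary divisors. We build one
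explicit reference solution for each elementary divisor and then carry
the similarity along the flow.

Write $p=LM+MN+NL$ for the number of canonical pairs, and $n$ for the
size of the largest Jordan block of the pencil at a generic spectral
parameter. The argument has three stages.

\medskip
\noindent\textbf{Flows and spectral data (Section~\ref{sec:system}).}
We recall the Hamiltonian and its factorization problem, and attach a list
of smooth curves and Jordan sizes to any initial state.

\medskip
\noindent\textbf{The correspondence on every level
(Section~\ref{sec:BA}).}
Our main theorem has three parts, parallel to those of \cite{Hesketh}.
\begin{itemize}
\item \textbf{Main theorem, part I: Confluent BA realization.}
Theorem~\ref{thm:I} constructs reference solutions with coalescing marked
points and Jordan blocks of any size.
\item \textbf{Main theorem, part II: Reconstruction from all initial
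modes.} Theorem~\ref{thm:II} is the principal result. One formula solves
every commuting flow, for all sizes, phases and initial modes. It uses
scalar theta functions and a coupling matrix of size at most $np$.
For a reduced irreducible curve the size can be lowered to the excess
genus defect, which vanishes on regular levels.
\item \textbf{Main theorem, part III: The hierarchy on every level.}
Theorem~\ref{thm:III} identifies the Abelian part of each orbit, and shows
that the theta functions drop out exactly when all Abel velocities vanish.
\end{itemize}
The kernel formalism and the coupling matrix are established tools, which
we credit where they are used. For reduced curves, some determinant
formula is to be expected from the work cited above. To our knowledge, the
formula for arbitrary Jordan type and the uniform bound on its size are new.

\medskip
\noindent\textbf{Long-time behaviour and specializations
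(Section~\ref{sec:applications}).}
Theorem~\ref{thm:bounded} shows that all bounded solutions are
asymptotically quasi-periodic. Three examples then exhibit a reducible
level, a nonsemisimple moment block and a stable spectral bundle.

\section{The Hamiltonian system and its spectral data}
\label{sec:system}

We put all the commuting flows in one form and extract from the initial
modes the data on which their solution depends. The conventions for the
modes are those of \cite[Section~2]{Hesketh}.

\subsection{Canonical modes and the matrix pencil}

Let $\boldsymbol u\in\C^{L\times M}$, $\boldsymbol v\in\C^{M\times N}$
and $\boldsymbol w\in\C^{N\times L}$. Every entry $\xi$ has an independent
partner $\bar\xi$ with $\{\xi,\bar\xi\}=-i$. For arbitrary complex phase
coefficients $b^L_\ell,b^M_m,b^N_k$, the Hamiltonian is
\begin{align}\label{eq:H}
H={}&\sum_{\ell,m}(b^L_\ell+b^M_m)u_{\ell m}\bar u_{\ell m}
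 +\sum_{m,k}(b^M_m+b^N_k)v_{mk}\bar v_{mk}
 +\sum_{k,\ell}(b^N_k+b^L_\ell)w_{k\ell}\bar w_{k\ell}\nonumber\\
 &+\sqrt2\sum_{\ell,m,k}
 \bigl(u_{\ell m}v_{mk}w_{k\ell}
       +\bar u_{\ell m}\bar v_{mk}\bar w_{k\ell}\bigr).
\end{align}
Collect the phases in diagonal matrices
$\mathsf B_L,\mathsf B_M,\mathsf B_N$, and put $d=L+M+N$.
The $d\times d$ pencil is $\sL(\nu)=\sX+\nu\sD$, where
$\sD=\diag(\Id_L,-\Id_M,0_N)$. Hamilton's equations read
$i\dot\sL=[\sL,\mathsf T]$, with
\begin{equation}\label{eq:XT}
\sX=\begin{pmatrix}
-2\mathsf B_L&\sqrt2\boldsymbol u&\bar{\boldsymbol w}^{\trans}\\
\sqrt2\bar{\boldsymbol u}^{\trans}&-2\mathsf B_M&\boldsymbol v\\
-\boldsymbol w&-\bar{\boldsymbol v}^{\trans}&\mathsf B_N
\end{pmatrix},\qquad
\mathsf T=\begin{pmatrix}
-\mathsf B_L&0&\bar{\boldsymbol w}^{\trans}\\
0&\mathsf B_M&-\boldsymbol v\\
-\boldsymbol w&\bar{\boldsymbol v}^{\trans}&-\nu\Id_N
\end{pmatrix}
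\end{equation}
\cite[Section~2.2.1]{Hesketh}. The polynomial
$F(\lambda,\nu)=\det(\lambda\Id-\sL(\nu))$ is conserved. On the regular
levels of \cite{Hesketh} it is irreducible and defines a curve of
geometric genus $G=p-d+1$.

\subsection{Commuting flows and their factorization problem}

Each Laurent polynomial $q\in\mathcal Q=\C[\lambda,\nu,\nu^{-1}]$
defines a flow
\begin{equation}\label{eq:flow}
 i\dot\sL=[\,q(\sL,\nu)_+,\sL\,],
\end{equation}
where $+$ selects the nonnegative powers of $\nu$. The flow of
$\frac1r\tr(\sX+\nu_0\sD)^r$ corresponds to
$q=\lambda^{r-1}\sum_{j=0}^{r-2}\nu_0^j\nu^{-j-1}$. The flow of $H$,
including its phase terms, corresponds to
\begin{equation}\label{eq:qH}
 q_H=\nu\,\varphi(\lambda/\nu),\qquad
 \varphi(s)=1-\tfrac74s^2+\tfrac34s^4.
\end{equation}
Indeed, $q_H(\sL,\nu)_+-\nu\varphi(\sD)$ has entries
$\varphi[D_{hh},D_{kk}]X_{hk}$, where the bracket denotes a divided
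difference. The values $\varphi(\pm1)=0$, $\varphi(0)=1$,
$\varphi'(\pm1)=\mp\frac12$ and $\varphi'(0)=0$ give
$q_H(\sL,\nu)_+=-\mathsf T$.

From now on, $\sX$ and $\sL$ without a time argument denote initial
values. The following form of the factorization method \cite{RS} holds
for any square pencil.

\begin{lemma}[Factorization]\label{lem:factor}
Let $\Phi_+(t,\nu)$ be entire in $\nu$, and let $\Phi_-(t,\nu)$ be
holomorphic near $\nu=\infty$ with $\Phi_-(t,\infty)=\Id$. Suppose that
both are holomorphic for $t$ near zero, and that
\begin{equation}\label{eq:factor}
 \Phi_+=\Phi_-\,e^{-itq(\sL(\nu),\nu)}
\end{equation}
for large $\nu$. Then $\Phi_+$ is invertible for all finite $\nu$, and
$\sL(t,\nu)=\Phi_+\sL\Phi_+^{-1}=\sX(t)+\nu\sD$ is the solution of
\eqref{eq:flow} with $\sX(0)=\sX$.
\end{lemma}
\begin{proof}
The entire function $\det\Phi_+\exp(it\tr q(\sL,\nu)_+)$ tends to one
at infinity, so it equals one. The matrix
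$\Phi_+\sL\Phi_+^{-1}=\Phi_-\sL\Phi_-^{-1}$ is entire and equals
$\nu\sD+O(1)$ at infinity, so it is a pencil. Likewise
$i\dot\Phi_+\Phi_+^{-1}=q(\sL(t,\nu),\nu)+O(\nu^{-1})$ is entire and
therefore equals $q(\sL(t,\nu),\nu)_+$. This gives \eqref{eq:flow}.
At $t=0$, Liouville's theorem gives $\Phi_+=\Id$.
\end{proof}

\subsection{Spectral data of arbitrary initial modes}
\label{sec:data}

Call $(C,\lambda,\nu)$ an \emph{admissible curve} if $C$ is smooth,
compact and connected, and $\lambda,\nu$ are meromorphic functions with
the following properties.
\begin{itemize}
\item They generate $\C(C)$, and $\nu$ is nonconstant.
\item The function $\lambda$ is holomorphic away from the poles $R_k$
of $\nu$, which we call \emph{punctures}.
\item At each $R_k$, the function $\lambda-s_k\nu$ is holomorphic for
some \emph{slope} $s_k\in\{1,-1,0\}$.
\end{itemize}
The poles of $\nu$ may have any orders $\rho_k$.

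Regard $\sL$ as a matrix over $K=\C(\nu)$, and list its elementary
divisors, with repetitions, as $\mu_\alpha^{n_\alpha}$. Each
$\mu_\alpha\in K[\lambda]$ is monic and irreducible, of degree
$e_\alpha$ say. Thus
\begin{equation}\label{eq:divisors}
 F=\prod_\alpha\mu_\alpha^{n_\alpha},\qquad
 d=\sum_\alpha n_\alpha e_\alpha,\qquad n=\max_\alpha n_\alpha.
\end{equation}
By Gauss's lemma $\mu_\alpha\in\C[\lambda,\nu]$. The top homogeneous
part of $F$ is $(\lambda-\nu)^L(\lambda+\nu)^M\lambda^N$, so
$n\leq\max(L,M,N)$.

The compact normalization $C_\alpha$ of $\mu_\alpha=0$ is admissible.
Monicity makes $\lambda$ finite wherever $\nu$ is finite, and
Gershgorin's theorem keeps each eigenvalue of $\sL(\nu)$ within a bounded
distance of $\nu$, $-\nu$ or $0$. We write $g_\alpha$ for the genus of
$C_\alpha$.

\section{The Baker-Akhiezer correspondence on every spectral level}
\label{sec:BA}

We first solve \eqref{eq:factor} for one pencil with a single elementary
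divisor. We then pass from a direct sum of these pencils to the given
one, and finally describe the orbit of the whole hierarchy.

\subsection{From admissible curves to reference solutions}
\label{sec:reference}

The construction uses the Szeg\H{o} kernel in the manner of Korotkin
\cite{Korotkin}, Bertola and Gekhtman \cite{BG}, and Hesketh
\cite{Hesketh}. We allow multiple poles and add a parameter $\epsilon$,
which translates $\lambda$ and will become a Jordan block.

\subsubsection{The kernel and its BA sections}

Fix an admissible curve of genus $g$ with $\deg\nu=e$. Choose a canonical
homology basis, with Abel map $A$, theta function $\theta$ and prime form
$E$. In genus zero put $\theta=1$. We use the following facts from
\cite[Chapters~I--II]{Fay}. The line bundles of degree $g-1$ with
$H^0=H^1=0$ are the bundles $\mathscr E_z$ with $z\in\C^g$ and
$\theta(z)\ne0$. Here $\mathscr E_z$ is a fixed spin bundle twisted by
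trivial $a$-multipliers and $b$-multipliers $e^{-2\pi iz_j}$. The quotient
$\theta(z+A(P)-A(Q))/(\theta(z)E(P,Q))$ is a section of $\mathscr E_z$
in $P$ and of $K_C\otimes\mathscr E_z^{-1}$ in $Q$. Its only pole is on
the diagonal. We fix the sign of $E$ so that the polar part is
$d\zeta(Q)/(\zeta(P)-\zeta(Q))$ in a local coordinate $\zeta$.

Fix such a $z$. Put $\mathscr E=\mathscr E_z$ and
$\mathscr L=\mathscr E(\sum_k\rho_kR_k)$. Near the punctures define
\[
 f(P)=-it\,q(\lambda(P)+\epsilon,\nu(P)).
\]
Let $d\Xi$ be the differential with zero $a$-periods whose only poles are
those of $df$ at the punctures, with the same principal parts. The vector
\begin{equation}\label{eq:z}
 z(t,\epsilon)=z+\frac1{2\pi i}\oint_b d\Xi,\qquad
 z(t,0)=z-it\,\boldsymbol U(q),
\end{equation}
is polynomial in $t$ and $\epsilon$. The second equation defines the
\emph{Abel velocity} $\boldsymbol U(q)$, which is linear in $q$.
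The BA kernel is
\begin{equation}\label{eq:kernel}
 \Omega(P,Q)=
 \frac{\theta(z(t,\epsilon)+A(P)-A(Q))}{\theta(z(t,\epsilon))\,E(P,Q)}
 \exp\int_Q^P d\Xi.
\end{equation}
The periods of the exponential cancel the change of multipliers, so
$\Omega$ takes values in the same two bundles for all $t$ and $\epsilon$.

At $R_k$ choose a coordinate $\zeta_k$ and a frame $\sigma_k$ of
$\mathscr E$. Define a column $\psi$ of $e$ sections by
\begin{equation}\label{eq:psi}
 \psi_{k,a}(P)=\operatorname*{Res}_{Q=R_k}
 \Omega(P,Q)\,e^{f(Q)}\zeta_k(Q)^{-a}\sigma_k(Q),
 \qquad1\leq a\leq\rho_k.
\end{equation}
They are holomorphic away from the punctures. Near a pair of punctures,
$e^{-f(P)}\Omega(P,Q)e^{f(Q)}$ has only the diagonal pole. Hence
\begin{equation}\label{eq:principal}
 e^{-f}\psi_{k,a}=\bigl(\delta_{jk}\zeta_j^{-a}+O(1)\bigr)\sigma_j
 \qquad(P\to R_j).
\end{equation}

Let $\psi^0$ be the column at $t=0$, which does not depend on $\epsilon$.
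Since $\mathscr E$ has no cohomology, $\nu_*\mathscr E\simeq\cO(-1)^e$
and $\nu_*\mathscr L\simeq\cO^e$. By \eqref{eq:principal}, the entries of
$\psi^0$ form a basis of $H^0(\mathscr L)$, and so a global frame of
$\nu_*\mathscr L$. Admissibility and \eqref{eq:principal} give
$(\lambda-s_k\nu)\psi^0_{k,a}\in H^0(\mathscr L)$. There is therefore a
constant matrix $\sX_C$ with
\begin{equation}\label{eq:LC}
 \lambda\psi^0=\sL_C\psi^0,\qquad
 \sL_C=\sX_C+\nu\diag(s_k\Id_{\rho_k}).
\end{equation}

\subsubsection{Realization with Jordan blocks}

Let $\sJ_m$ be the nilpotent Jordan block of size $m$. For a matrix
$h(\epsilon)$ holomorphic at zero, put
$h(\sJ_m)=\sum_{j<m}h^{(j)}(0)\otimes\sJ_m^j/j!$.
This substitution respects sums, products and exponentials.

For a finite list of admissible curves $C_\alpha$, let $\mathcal F_q$ be
the field of meromorphic functions of $t$ generated by
\begin{equation}\label{eq:field}
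 t,\qquad e^{ct}\quad(c\in\C),\qquad
 (\partial^\beta\theta_\alpha)
 (\boldsymbol c-it\,\boldsymbol U_\alpha(q))
 \quad(\boldsymbol c\in\C^{g_\alpha}),
\end{equation}
where $\beta$ ranges over all multi-indices.

\begin{theorem}[Main theorem, part I: Confluent BA realization]
\label{thm:I}
Let $C$ be admissible, with monic equation $\mu(\lambda,\nu)=0$, and let
$m\geq1$. The pencil $\sL^\circ=\sL_C\otimes\Id_m+\Id_e\otimes\sJ_m$
has the single elementary divisor $\mu^m$. Whenever
$\theta(z-it\boldsymbol U(q))\ne0$, the equations
\begin{equation}\label{eq:reference-factors}
 \psi=\Phi_+^\circ(\nu)\,\psi^0,\qquad
 e^{-f}\psi=\Phi_-^\circ(\nu)\,\psi^0,
\end{equation}
followed by the substitution $\epsilon=\sJ_m$, define invertible factors
solving \eqref{eq:factor} for $\sL^\circ$. The corresponding solution has
the $m\times m$ blocks
\begin{equation}\label{eq:reference-modes}
 \sX^\circ(t)_{(k,a),(j,b)}
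 =[\zeta_j^{-b}\sigma_j]\,
 (\lambda+\epsilon-s_k\nu)e^{-f}\psi_{k,a}\,\Big|_{\epsilon=\sJ_m},
\end{equation}
where the square bracket extracts a Laurent coefficient at $R_j$.
The entries of $\sX^\circ(t)$ lie in $\mathcal F_q$, as do all Taylor
coefficients of $\Phi_+^\circ$ at finite points and of $\Phi_-^\circ$ at
infinity.
\end{theorem}
\begin{proof}
By \eqref{eq:LC}, the eigenvalues of $\sL_C$ are the $e$ distinct roots
of $\mu$. Over an algebraic closure of $K$, the matrix $\sL^\circ$ thus
has one Jordan block of size $m$ for each root.

First let $\epsilon$ be a small complex number. Since $\psi^0$ is a frame
of $\nu_*\mathscr L$, the equations \eqref{eq:reference-factors} define
an entire matrix $\Phi_+^\circ$ and a matrix $\Phi_-^\circ$ holomorphic
at infinity, both holomorphic in $t$ and $\epsilon$.
By \eqref{eq:principal}, the entries of $e^{-f}\psi-\psi^0$ lie in
$\mathscr E=\nu^{-1}\mathscr L$ near the punctures. Hence
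$\Phi_-^\circ(\infty)=\Id$. Equation \eqref{eq:LC} gives
$e^f\psi^0=e^{-itq(\sL_C+\epsilon,\nu)}\psi^0$, which proves
\eqref{eq:factor} for $\sL_C+\epsilon$. Invertibility follows as in
Lemma~\ref{lem:factor}. The evolved pencil multiplies $\psi$ by
$\lambda+\epsilon$, and comparing principal parts gives
\eqref{eq:reference-modes}. These identities survive the substitution
$\epsilon=\sJ_m$.

On an unramified fibre of $\nu$, each equation in
\eqref{eq:reference-factors} is a linear system whose coefficient matrix
is independent of $t$ and $\epsilon$. Expand its solution in Puiseux
series about any value of $\nu$. Each Taylor coefficient of
$\Phi_\pm^\circ$ is then a finite constant linear combination of Laurent
coefficients of $\psi$ or $e^{-f}\psi$. By \eqref{eq:z}--\eqref{eq:psi},
these coefficients and their $\epsilon$-derivatives at zero lie in
$\mathcal F_q$.
\end{proof}

For simple poles and $m=1$, an off-diagonal entry in
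\eqref{eq:reference-modes} is $s_j-s_k$ times a regularized value of
$\Omega(R_j,R_k)$. This is the kernel form of the modes in
\cite{Hesketh}.

\subsection{From arbitrary initial modes to BA solutions}

We now connect the given pencil to a sum of reference pencils by a
rational matrix, and compute how that matrix evolves.

\subsubsection{Rational intertwiners}

For each elementary divisor in \eqref{eq:divisors}, choose any $z_\alpha$
with $\theta_\alpha(z_\alpha)\ne0$. Let $\sL_\alpha^\circ$ be the pencil
of Theorem~\ref{thm:I} for $C_\alpha$ and $m=n_\alpha$. From here on,
$\sL^\circ$ and $\Phi_\pm^\circ$ denote the direct sums over $\alpha$.
The matrices $\sL$ and $\sL^\circ$ have the same elementary divisors, so
there is an \emph{intertwiner} $\Gamma\in\mathrm{GL}_d(K)$ with
\begin{equation}\label{eq:intertwiner}
 \sL\,\Gamma=\Gamma\,\sL^\circ.
\end{equation}

Choose a finite $\nu_*$ at which $\Gamma$ is holomorphic and invertible,
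and put $x=(\nu-\nu_*)^{-1}$. The realization theorem for rational
matrices \cite[Chapter~4]{BGR} gives constant matrices $\sA,\sV,\sW$ of
sizes $\kappa\times\kappa$, $d\times\kappa$ and $\kappa\times d$ with
\begin{equation}\label{eq:realization}
 \Gamma=\Gamma(\nu_*)\widehat\Gamma,\qquad
 \widehat\Gamma=\Id+\sV(x-\sA)^{-1}\sW.
\end{equation}
The least possible $\kappa$ is the McMillan degree
\begin{equation}\label{eq:McMillan}
 \kappa(\Gamma)=\sum_{a\in\mathbb P^1}
 \dim_\C\bigl((\Gamma\cO_a^d+\cO_a^d)/\cO_a^d\bigr),
\end{equation}
which is unchanged by inversion and transposition.

\begin{proposition}[The degree of the intertwiner]\label{prop:degree}
\leavevmode
\begin{enumerate}
\item For all initial modes and every choice of the $z_\alpha$, there is
an intertwiner with $\kappa\leq np$.
\item If $F$ is square-free, the $z_\alpha$ and $\Gamma$ can be chosen
with $\kappa\leq G-1-\sum_\alpha(g_\alpha-1)$. For irreducible $F$ this
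bound is $G-g$.
\item For all $L,M,N$ there are data with $n=1$ for which every
intertwiner has $\kappa\geq p/2$.
\end{enumerate}
\end{proposition}
Appendix~\ref{app:degree} contains the proof.

\subsubsection{Removing the poles}

The next lemma is a version of the coupling-matrix formula in zero-pole
interpolation \cite[Chapter~4]{BGR}. We prove it directly, because the
zeros and poles of $\Gamma$ may coincide and have any multiplicity.

Put $\sA^\times=\sA-\sW\sV$, $\sR=(x-\sA)^{-1}$ and
$\sR^\times=(x-\sA^\times)^{-1}$. The identity
$\sR-\sR^\times=\sR\sW\sV\sR^\times$ gives
\begin{equation}\label{eq:inverse}
 \widehat\Gamma^{-1}=\Id-\sV\sR^\times\sW,\qquad
 \sR\sW\widehat\Gamma^{-1}=\sR^\times\sW.
\end{equation}
Let $\Lambda$ consist of $x=0$ and the eigenvalues of $\sA$ and
$\sA^\times$. Angle brackets denote the sum of the residues over
$\Lambda$. For a $d\times d$ matrix $\sY$, holomorphic and invertible
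near $\Lambda$, define
\begin{equation}\label{eq:coupling}
\begin{gathered}
 \sV_\sY=\langle\sY\sV\sR^\times\rangle,\qquad
 \sW_\sY=\langle\sR\sW\sY^{-1}\rangle,\\
 \sS=\Id_\kappa+\Bigl\langle\Bigl\langle
 \sR(x)\sW\,\frac{\sY(x)^{-1}\sY(y)-\Id}{x-y}\,\sV\sR^\times(y)
 \Bigr\rangle_x\Bigr\rangle_y.
\end{gathered}
\end{equation}
The middle quotient is holomorphic near $\Lambda\times\Lambda$. These
matrices involve only finitely many Taylor coefficients of $\sY^{\pm1}$.

\begin{lemma}[Pole removal]\label{lem:poles}
If $\det\sS\ne0$, put $\Gamma_\sY=\Id+\sV_\sY\sS^{-1}\sR\sW_\sY$.
Then $\Gamma_\sY\sY\Gamma^{-1}$ is holomorphic and invertible near
$\Lambda$.
\end{lemma}
\begin{proof}
Let $h$ be holomorphic near $\Lambda$. For $y\notin\Lambda$, the
resolvent identity gives
\begin{equation}\label{eq:principal-resolvent}
 \Bigl\langle\frac{\sR(x)h(x)}{y-x}\Bigr\rangle_x
 =\sR(y)\langle\sR h\rangle.
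\end{equation}
The left side is the sum of the principal parts of $\sR h$. In the same
way, the principal parts of $h\sR^\times$ sum to
$\langle h\sR^\times\rangle\sR^\times$.

It follows that $\sZ=\sR(\sW_\sY\sY-\sW)$ is holomorphic near $\Lambda$.
Evaluating the inner residue in \eqref{eq:coupling} by
\eqref{eq:principal-resolvent} gives
\begin{equation}\label{eq:S}
 \sS=\Id-\langle\sZ\sV\sR^\times\rangle.
\end{equation}
Insert $\sR\sW_\sY\sY=\sR\sW+\sZ$ and use \eqref{eq:inverse} to obtain
\[
 \Gamma_\sY\sY\widehat\Gamma^{-1}
 =\sY+\sV_\sY\sS^{-1}\sZ+h\sR^\times\sW,\qquad
 h=\sV_\sY\sS^{-1}(\Id-\sZ\sV)-\sY\sV.
\]
Since $\langle\sR^\times\rangle=\Id$, equation \eqref{eq:S} gives
$\langle h\sR^\times\rangle=\sV_\sY\sS^{-1}\sS-\sV_\sY=0$.
The product is therefore holomorphic.

Next, \eqref{eq:S} and $\sR^\times\sA^\times=x\sR^\times-\Id$ give
\[
 \sA\sS-\sS\sA^\times
 =\sW\sV+\langle(x-\sA)\sZ\sV\sR^\times\rangle=\sW_\sY\sV_\sY.
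\]
Hence $\sS+\sR\sW_\sY\sV_\sY=\sR\sS(x-\sA^\times)$, and
\[
 \det\Gamma_\sY=\frac{\det(\sS+\sR\sW_\sY\sV_\sY)}{\det\sS}
 =\frac{\det(x-\sA^\times)}{\det(x-\sA)}=\det\widehat\Gamma.
\]
Thus $\Gamma_\sY\sY\widehat\Gamma^{-1}$ has determinant $\det\sY\ne0$.
Right multiplication by $\Gamma(\nu_*)^{-1}$ finishes the proof.
\end{proof}

\subsubsection{Reconstruction without genericity}

\begin{theorem}[Main theorem, part II: Reconstruction from all initial
modes]\label{thm:II}
Let $L,M,N$, the phase coefficients and the initial modes be arbitrary,
and let $q\in\mathcal Q$. Take any intertwiner
\eqref{eq:intertwiner}--\eqref{eq:realization}; one exists with
$\kappa\leq np$. In \eqref{eq:coupling}, let $\sY=\Phi_-^\circ$ near
$x=0$ and $\sY=\Phi_+^\circ$ near the other points of $\Lambda$.
Then $\sS(0)=\Id$. Wherever all
$\theta_\alpha(z_\alpha-it\boldsymbol U_\alpha(q))$ and $\det\sS(t)$
are nonzero, the matrix
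\begin{equation}\label{eq:C}
 \sC(t)=\lim_{x\to0}
 \bigl(\Id+\sV_\sY\sS^{-1}(x-\sA)^{-1}\sW_\sY\bigr)
 \Phi_-^\circ\,\Gamma^{-1}
\end{equation}
exists and is invertible, and the solution of \eqref{eq:flow} is
\begin{equation}\label{eq:solution}
 \sX(t)=\sC(t)^{-1}\,\sL^\circ(t,\nu_*)\,\sC(t)-\nu_*\sD.
\end{equation}
In particular, every mode belongs to the field $\mathcal F_q$ of the
normalized components of the spectral curve. The choice $q=q_H$ solves
Hamilton's equations for \eqref{eq:H}.
\end{theorem}
\begin{proof}
At $t=0$ we have $\sY=\Id$, so $\sS(0)=\Id$. The excluded times thus
form a discrete set that does not contain zero. Lemma~\ref{lem:poles}
shows that $\sC$ exists and is invertible at all other times. Put
\[
 \Phi_\pm=\sC^{-1}\Gamma_\sY\,\Phi_\pm^\circ\,\Gamma^{-1}.
\]
The point $x=0$ is $\nu=\infty$, so $\Phi_-$ is holomorphic there with
value $\Id$. At the other points of $\Lambda$, the lemma makes $\Phi_+$
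holomorphic. At every remaining finite $\nu$, including $\nu_*$, each
factor of $\Phi_+$ is holomorphic. Hence $\Phi_+$ is entire.

Equation \eqref{eq:intertwiner} implies
$e^{-itq(\sL^\circ,\nu)}\Gamma^{-1}=\Gamma^{-1}e^{-itq(\sL,\nu)}$.
Theorem~\ref{thm:I} therefore shows that $\Phi_\pm$ solve
\eqref{eq:factor} for $\sL$. By Lemma~\ref{lem:factor},
\[
 \sL(t,\nu)=\Phi_+\sL\Phi_+^{-1}
 =\sC^{-1}\Gamma_\sY\,\sL^\circ(t,\nu)\,\Gamma_\sY^{-1}\sC
\]
solves \eqref{eq:flow} near $t=0$, and elsewhere by continuation.
Since $\Gamma_\sY=\Id$ at $\nu=\nu_*$, this gives \eqref{eq:solution}.
Finally, \eqref{eq:coupling} and \eqref{eq:C} are rational in finitely
many Taylor coefficients of $\Phi_\pm^\circ$, which lie in
$\mathcal F_q$.
\end{proof}

The reference solution depends only on the elementary divisors and the
freely chosen $z_\alpha$. It therefore serves all initial states with
those elementary divisors. The particular state enters through the linear
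equation \eqref{eq:intertwiner}, so the Abel image of its eigenvector
divisor is never needed. On a regular level,
Proposition~\ref{prop:degree}(2) permits $\kappa=0$. Then $\Gamma$ is
constant and \eqref{eq:solution} reduces to the generic reconstruction of
\cite{Hesketh} on that level.

\subsection{Commuting flows and Abel directions}

We interpret the flows as the action of an algebraic group, in order to
decide when the theta functions in Theorem~\ref{thm:II} are needed.

\subsubsection{The framed Jacobian action}

The action is the usual tensor product of spectral sheaves with line
bundles \cite{Beauville,Gavrilov,Izosimov}. We spell it out to include
nonreduced curves.

Let $\Sigma$ be the projective plane curve $F=0$ with its scheme
structure, and let $\Sigma_\infty$ be the fibre at infinity of the finite
map $\nu:\Sigma\to\mathbb P^1$. Let $C_1,\ldots,C_r$ be the
normalizations of its distinct components. Write $\cG$ for the identity
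component of the group of line bundles on $\Sigma$ trivialized along
$\Sigma_\infty$. We use the following facts from
\cite[Sections~8.1--8.4 and~9.2]{BLR}. The group $\cG$ is a commutative
algebraic group carrying a universal bundle. Its Lie algebra is
$H^1(\Sigma,\cO(-\Sigma_\infty))$. Pullback gives an exact sequence
\begin{equation}\label{eq:Chevalley}
 1\longrightarrow(\C^*)^a\times\C^b\longrightarrow\cG
 \overset{\pi}{\longrightarrow}\prod_{j=1}^{r}\Jac(C_j)
 \longrightarrow1
\end{equation}
for some $a,b\geq0$.

The affine cover $\{\nu\ne\infty\}\cup\{\nu\ne0\}$ shows that
$\mathcal Q$ maps onto the Lie algebra. Let $\gamma_q(t)\in\cG$ be the
bundle with transition function $e^{-itq}$ from the finite chart to the
chart at infinity, trivialized in the latter. Every element of $\cG$ has
this form. By \eqref{eq:z}, the image $\pi(\gamma_q(t))$ is
$(-it\boldsymbol U_j(q))_j$, up to the sign convention for the Jacobians.

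Let $\mathcal X$ be the affine variety of matrices $\sX'$ with
$\det(\lambda\Id-\sX'-\nu\sD)=F$. By the Cayley--Hamilton theorem, each
$\sX'$ makes $\cO_{\mathbb P^1}^d$ the direct image of a sheaf
$\mathscr M$ on $\Sigma$. For $\gamma\in\cG$, the bundle
$\nu_*(\mathscr M\otimes\gamma)$ has its fibre at infinity identified
with $\C^d$. If this bundle is trivial, the identification extends to a
unique global frame. Multiplication by $\lambda$ is then a pencil
$\gamma\cdot\sX'+\nu\sD$, with $\gamma\cdot\sX'\in\mathcal X$.

Triviality is open in families. By cohomology and base change,
$(\gamma,\sX')\mapsto\gamma\cdot\sX'$ is a morphism on a Zariski-open set
$\mathcal D\subset\cG\times\mathcal X$ containing $\{1\}\times\mathcal X$.
It has two properties.
\begin{itemize}
\item[(A)] Suppose $\gamma'\cdot\sX'$ is defined. Then
$\gamma\cdot(\gamma'\cdot\sX')$ is defined exactly when
$(\gamma\gamma')\cdot\sX'$ is, and the two agree.
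\item[(B)] If $\gamma_j\to\gamma$ and $\gamma_j\cdot\sX'$ converges,
then $\gamma\cdot\sX'$ is defined.
\end{itemize}
Property (A) is associativity of the tensor product. For (B), the pair
$(\gamma\gamma_j^{-1},\gamma_j\cdot\sX')$ lies in $\mathcal D$ for large
$j$, and (A) applies.

In \eqref{eq:factor}, the columns of $\Phi_+^{-1}$ and $\Phi_-^{-1}$
represent the global frame in the two charts. Therefore
\begin{equation}\label{eq:action}
 \sX(t)=\gamma_q(t)\cdot\sX.
\end{equation}
By (B), this holds at every time at which the solution is regular.

\subsubsection{Orbits and elementary trajectories}

\begin{theorem}[Main theorem, part III: The hierarchy on every level]
\label{thm:III}
Let the initial modes be arbitrary.
\begin{enumerate}
\item The states reached under the flows \eqref{eq:flow} in complex time
are parametrized bijectively by a Zariski-open subset of a connected
commutative algebraic group, on which the flows are translations. The
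maximal Abelian quotient of this group is isogenous to
$\prod_{j=1}^r\Jac(C_j)$.
\item As $q$ varies, $(\boldsymbol U_1(q),\ldots,\boldsymbol U_r(q))$
takes every value in $\C^{g_1+\cdots+g_r}$.
\item The solution for a given $q$ is a rational function of $t$ and
exponentials $e^{ct}$ if and only if $\boldsymbol U_j(q)=0$ for all $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (A), the stabilizer $\cG_\sX$ of $\sX$ is a subgroup. It is locally
closed, hence closed. Again by (A), the orbit map descends to an injective
morphism on an open subset of $\cG/\cG_\sX$.

If $\gamma\in\cG_\sX$, then $\mathscr M\otimes\gamma\simeq\mathscr M$.
Pull back to $C_j$ and divide by torsion. This gives a vector bundle, of
rank between $1$ and $d$, that is unchanged by tensoring with
$\gamma|_{C_j}$. Taking determinants shows that $\gamma|_{C_j}$ has order
at most $d$. Thus $\pi(\cG_\sX)$ is finite. By \eqref{eq:Chevalley}, the
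maximal Abelian quotient of $\cG/\cG_\sX$ is
$\mathcal A=\prod_j\Jac(C_j)/\pi(\cG_\sX)$. This proves (1).
Statement (2) follows from the surjectivity of $\pi$ on Lie algebras.

If all velocities vanish, the theta factors in \eqref{eq:field} are
constant. Theorem~\ref{thm:II} then gives one direction of (3).

Suppose some velocity is nonzero. Choose a rational function on
$\mathcal A$, regular at the origin, whose restriction $h(t)$ to the image
of $\gamma_q(t)$ is nonconstant. Since $\mathcal A$ is compact, this image
returns to any neighbourhood of the origin for a relatively dense set of
$t\in\C$. By Rouch\'e's theorem, $h(t)-h(0)$ has a zero near each
sufficiently close return. It therefore has at least $cR^2$ zeros in
$|t|<R$ for large $R$, with $c>0$.

On the Zariski closure of $\gamma_q(\C)$ in $\cG/\cG_\sX$, the orbit map
is injective and hence birational onto its image. So $h(t)$ is a rational
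function of the entries of $\sX(t)$. If these entries were rational in $t$
and exponentials, then $h(t)-h(0)$ would be a quotient of exponential
polynomials. Jensen's formula would allow it only $O(R)$ zeros in
$|t|<R$, a contradiction.
\end{proof}

\section{Long-time behaviour and explicit specializations}
\label{sec:applications}

We apply Section~\ref{sec:BA} to real time, and then illustrate the kinds
of initial data that the generic theory omits.

\subsection{Bounded solutions and decay forms}

A solution is \emph{quasi-periodic} if it is a real-analytic function on
a compact torus evaluated along a linear flow. A \emph{decay form} has
real phases and $\bar u=\pm u^*$, $\bar v=\pm v^*$, $\bar w=\pm w^*$,
with exactly two negative signs \cite[Section~2.1]{Hesketh}. Stars denote
complex conjugation. The differences of the total powers $\sum u\bar u$,
$\sum v\bar v$ and $\sum w\bar w$ are conserved, so every solution of a
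decay form is bounded.

\begin{theorem}[Asymptotic quasi-periodicity]\label{thm:bounded}
Let $\sX(t)$ solve \eqref{eq:flow} and be bounded for real $t\geq0$.
There is a quasi-periodic solution $\sX_+(t)$, with the same phases and
spectral polynomial, such that
\[
 \sX(t)=\sX_+(t)+O(1/t)\qquad(t\to+\infty).
\]
For a decay form this applies to all initial modes and to both time
directions, and the limiting solutions lie in the same real form.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be the maximal compact subgroup of the real Lie group
$\cG$. In \eqref{eq:Chevalley}, put
$\mathcal V=\mathbb R_{>0}^a\times\C^b$. The quotient $\cG/\mathcal V$ is
compact, so $\mathcal V$ maps onto the vector group $\cG/\mathcal T$.
For real $t$ we may therefore write $\gamma_q(t)=k(t)s(t)$, with
one-parameter subgroups $k$ of $\mathcal T$ and $s$ of $\mathcal V$.

The orbit map of $\sX$ is regular on a principal open neighbourhood of
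the identity in $(\C^*)^a\times\C^b$. Along $s(t)$, a regular function on
this affine group is a finite sum of terms $ct^je^{\omega t}$ with
$\omega$ real. If the sum is nonzero, it equals its dominant term times
$1+O(1/t)$. Hence $s(t)\cdot\sX$ is defined for large $t$, and each of its
nonzero entries has the form
\begin{equation}\label{eq:dominant}
 ct^je^{\omega t}(1+O(1/t)),\qquad j\in\mathbb Z,\quad\omega\in\mathbb R.
\end{equation}

By compactness, choose $t_m\to+\infty$ such that $k(t_m)\to1$ and
$\sX(t_m)$ converges, say to $\sX_+$. Then
$s(t_m)\cdot\sX=k(t_m)^{-1}\cdot\sX(t_m)$ also tends to $\sX_+$.
No entry in \eqref{eq:dominant} can therefore grow, and
\begin{equation}\label{eq:limit}
 s(t)\cdot\sX=\sX_+ +O(1/t).
\end{equation}
Let $t\to\infty$ in $s(\tau)\cdot(s(t)\cdot\sX)=s(t+\tau)\cdot\sX$.
This gives $s(\tau)\cdot\sX_+=\sX_+$ for small $\tau$, and then for all
real $\tau$ by (A).

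The point $\sX_+$ is a limit point of a bounded forward trajectory, so its
own forward trajectory exists and is bounded. By \eqref{eq:action}, that
trajectory is $\sX_+(t)=k(t)\cdot\sX_+$. The set $k([0,\infty))$ is dense
in the torus $\mathcal T'=\overline{k(\mathbb R)}$. Boundedness and (B)
give $\mathcal T'\times\{\sX_+\}\subset\mathcal D$. Thus $\sX_+(t)$ is
quasi-periodic. The action is Lipschitz near this compact set, so
\eqref{eq:limit} yields
\[
 \sX(t)=k(t)\cdot(s(t)\cdot\sX)=k(t)\cdot\sX_+ +O(1/t).
\]
The diagonal blocks and the reality conditions pass to the limit $\sX_+$.
Replacing $q$ by $-q$ reverses time.
\end{proof}

\subsection{Three concurrent lines}

Take $L=M=N=1$ with zero phases, and put
\[
 \sV=\bigl(\tfrac1{\sqrt2},\tfrac1{\sqrt2},1\bigr)^{\trans},\qquad
 \sW=\bigl(\tfrac1{\sqrt2},\tfrac1{\sqrt2},-1\bigr),\qquad
 \sX=[\sV\sW,\sD].
\]
Since $\sW\sV=\sW\sD\sV=0$, the matrix $\Gamma=\Id+\sV\sW/\nu$
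intertwines $\sL$ with $\sL^\circ=\nu\sD$. The spectral curve is
$\lambda(\lambda^2-\nu^2)=0$. With $\nu_*=i$, the realization
\eqref{eq:realization} has $\kappa=1$ and $\sA=\sA^\times=i$.
For $q_H$ the reference factors are
$\Phi_+^\circ=\diag(1,1,e^{-it\nu})$ and $\Phi_-^\circ=\Id$.
Equations \eqref{eq:coupling}, \eqref{eq:C} and \eqref{eq:solution} give
\[
 \sS=1-it,\qquad \sC=\Id+\frac{i\,\sV\sW}{1-it},\qquad
 \sX(t)=\frac{\sX}{1-it}.
\]
In mode variables,
\[
 u=v=w=-\frac1{\sqrt2\,(1-it)},\qquad
 \bar u=\bar v=\bar w=\frac1{\sqrt2\,(1-it)}.
\]
Substitution confirms $i\dot u=\sqrt2\,\bar v\bar w$ and
$i\dot{\bar u}=-\sqrt2\,vw$. This solution is bounded for real $t$ and
tends to zero at the exact rate $1/t$. The error term in
Theorem~\ref{thm:bounded} is therefore optimal for bounded complex
solutions.

\subsection{A nonsemisimple moment block}

On an elliptic curve choose a point $c\ne0$ with $\wp'(c)\ne0$, and set
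\[
 \lambda=\frac1{\wp(P)-\wp(c)},\qquad
 \nu=\wp(P)+\frac{\wp'(P)}{\wp'(c)}\,\lambda.
\]
These functions are admissible. The punctures $c$ and $-c$ are simple,
with slopes $1$ and $-1$. The puncture $0$ is double, with slope zero.
Since $\lambda$ has a double zero there, \eqref{eq:LC} has the form
\eqref{eq:XT} with $(L,M,N)=(1,1,2)$ and $\mathsf B_N=0$.

The moment matrix of this equal-phase block, as defined in
\cite[Section~2.2.3]{Hesketh}, is
$\mathsf Q=-\sum_{h=1}^2\sX_{Nh}\sX_{hN}/s_h$. Let $\psi^0_N$ denote the
last two entries of $\psi^0$. Modulo sections holomorphic at $P=0$, the
first two rows of \eqref{eq:LC} read
$-s_h\nu\psi^0_h\equiv\sX_{hN}\psi^0_N$. The last two rows then give
$\lambda\nu\,\psi^0_N\equiv\mathsf Q\psi^0_N$. But
\[
 \lambda\nu=1-2P/\wp'(c)+O(P^2),
\]
so $\mathsf Q$ is a nontrivial Jordan block. For these data,
\eqref{eq:reference-modes} with $m=1$ is already the solution.

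\subsection{A stable spectral bundle}

Take an admissible curve of genus $g\geq2$, with equation $\mu=0$, simple
punctures and all three slopes present. Replace $\mathscr E$ in
\eqref{eq:LC} by a stable bundle of rank $m\geq2$ without cohomology.
Sections with prescribed principal parts again give a pencil of the form
\eqref{eq:XT}, now with $F=\mu^m$ and $n=1$.

This pencil has no nontrivial constant invariant subspace. Such a
subspace would generate a subsheaf of smaller rank and nonnegative Euler
characteristic, contrary to stability. Hence no constant change of mode
basis splits the system into scalar BA realizations. Theorem~\ref{thm:II}
still solves it with the scalar theta function of the curve and a
coupling matrix of size at most $p$.

\section{Discussion}

Scalar BA functions on smooth curves suffice for the entire phase space
of \eqref{eq:H}. Singularities, intersections of components and bundles
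of higher rank are all recorded in the finite matrix $\sS$. Jordan blocks
add only derivatives in one parameter.

The arguments use the three groups of modes only through the diagonal
matrix $\sD$. They apply to any diagonal $\sD$ and any $\sX$, with $p$
the number of pairs $h<k$ for which $D_{hh}\ne D_{kk}$. In particular they
cover Manakov's Lax form of the free $d$-dimensional rigid body
\cite{Manakov}. Its angular momentum is bounded, and is therefore
asymptotically quasi-periodic for every initial state.

Three questions remain. When $n=1$, Proposition~\ref{prop:degree} gives
the worst-case size of $\sS$ within a factor of two, but we do not know
whether the factor $n$ is needed in general. Our example for the rate
$1/t$ does not lie in a decay form. Finally, we have not given the
curve-and-divisor reality criteria also requested in \cite{Hesketh}.
No numerical computation has been used in this paper.

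\appendix
\section{The degree of the intertwiner}
\label{app:degree}

We prove the three statements of Proposition~\ref{prop:degree} in order.

\subsection{Arbitrary initial modes}

Kronecker's canonical form \cite[Chapter~XII]{Gantmacher} has the
following consequence. The right and left kernels over $K$ of a pencil
$\mathsf P_0+\nu\mathsf P_1$ have polynomial bases whose degrees, taken
together, sum to at most $\operatorname{rank}\mathsf P_1$. Indeed, a
singular block of index $j$ supplies one kernel vector of degree $j$ and
adds $j$ to that rank.

Apply this to the pencil $\sZ\mapsto\sL\sZ-\sZ\sL_\alpha^\circ$ on
matrices of size $d\times n_\alpha e_\alpha$. Under the trace pairing, its
left kernel consists of the $\sZ'$ with $\sZ'\sL=\sL_\alpha^\circ\sZ'$.
Let $a_\alpha$ and $a'_\alpha$ be the degree sums of the right and left
bases. The pencils $\sL$ and $\sL^\circ$ have the same characteristic
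polynomial, so their diagonal leading matrices have the same eigenvalues.
The ranks of the leading coefficients thus sum over $\alpha$ to $2p$.
Hence
\begin{equation}\label{eq:budget}
 \sum_\alpha(a_\alpha+a'_\alpha)\leq2p.
\end{equation}

Suppose first that $\sum_\alpha a_\alpha\leq p$. Start from any
intertwiner $\Gamma$, with block columns $\sZ_\alpha$. Fix $\alpha$, and
let $\sZ'_\alpha$ be the corresponding block row of $\Gamma^{-1}$.
Replacing $\sZ_\alpha$ by another element $\sZ$ of the right kernel gives
an intertwiner exactly when $\sZ'_\alpha\sZ$ is invertible. This product
lies in the centralizer of $\sL_\alpha^\circ$, which is the local ring
$K[\lambda]/(\mu_\alpha^{n_\alpha})$. It is invertible exactly when its
residue modulo $\mu_\alpha$ is nonzero.

The $K$-linear map $\sZ\mapsto\sZ'_\alpha\sZ\bmod\mu_\alpha$ is onto
the residue field, because $\sZ=\sZ_\alpha h(\sL_\alpha^\circ)$ maps to
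$h$. That field has dimension $e_\alpha$ over $K$. So at least $e_\alpha$
members of the polynomial basis have nonzero image, and one of them has
degree at most $a_\alpha/e_\alpha$. Use it in place of $\sZ_\alpha$.

Do this for each $\alpha$ in turn. The resulting intertwiner is
polynomial. By \eqref{eq:McMillan}, its McMillan degree is at most the sum
of its column degrees, so
\[
 \kappa\leq\sum_\alpha n_\alpha e_\alpha\frac{a_\alpha}{e_\alpha}
 \leq np.
\]
In the remaining case, \eqref{eq:budget} gives
$\sum_\alpha a'_\alpha\leq p$. Apply the same argument to the transposed
pencils, and take the inverse transpose of the result. This proves
statement (1).

\subsection{Reduced spectral curves}

Let $F$ be square-free. On $C_\alpha$, let $\mathscr N_\alpha$ be the
dual of the eigenline bundle of $\sL$. The eigenvector is a column
$\boldsymbol r$ of $d$ sections of $\mathscr N_\alpha$ without common
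zeros. Its entries are sections of
$\mathscr W=\bigoplus_\alpha\nu_*\mathscr N_\alpha$, and they form a basis
over a generic $\nu$. The map $\cO^d\to\mathscr W$ thus has torsion
cokernel, so $H^1(\mathscr W(-1))=0$. It follows that
\[
 \ell_\alpha:=h^0(\mathscr N_\alpha(-\nu^*\infty))
 =\deg\mathscr N_\alpha-e_\alpha-g_\alpha+1.
\]
Subtract $\ell_\alpha$ general points from
$\mathscr N_\alpha(-\nu^*\infty)$. This leaves a bundle of degree
$g_\alpha-1$ without sections, which we take as $\mathscr E_{z_\alpha}$.

The reference sections $\psi^0$ now frame a subsheaf of $\mathscr W$ of
colength $\sum_\alpha\ell_\alpha$. Define $\Gamma$ by
$\boldsymbol r=\Gamma\psi^0$. It satisfies \eqref{eq:intertwiner}, and its
rows are the coordinates of sections of $\mathscr W$. Applying
\eqref{eq:McMillan} to $\Gamma^{\trans}$ gives
\[
 \kappa\leq\sum_\alpha\ell_\alpha
 =\sum_\alpha\deg\mathscr N_\alpha-d-\sum_\alpha(g_\alpha-1).
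\]
Since $p-d=G-1$, it remains to prove that
$\sum_\alpha\deg\mathscr N_\alpha\leq p$.

For a general constant row $\boldsymbol a$, the section
$\boldsymbol a\boldsymbol r$ has $\sum_\alpha\deg\mathscr N_\alpha$
simple zeros. They lie over finite values of $\nu$ at which $\sL$ has
simple spectrum. Let $\Delta(\nu)$ be the determinant of the matrix with
rows $\boldsymbol a\sL^j$, $0\leq j<d$. It is a nonzero polynomial, by
Vandermonde's formula in an eigenbasis. Each zero of
$\boldsymbol a\boldsymbol r$ supplies a kernel vector of this matrix, and
zeros in the same fibre supply independent vectors. Hence
$\sum_\alpha\deg\mathscr N_\alpha\leq\deg\Delta$.

The spectral projections of $\sD+\sX/\nu$ give a change of basis,
holomorphic and invertible at infinity, that splits $\sL$ into three
blocks $s\nu\Id+O(1)$ with $s=1,-1,0$. Let $\chi_s$ be their
characteristic polynomials. Now $\Delta$ is the determinant of the map
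$h\mapsto\boldsymbol a\,h(\sL)$ on polynomials of degree less than $d$.
In the new basis, this map is reduction modulo the three $\chi_s$,
followed by the analogous maps for the three blocks.

The reduction has determinant equal, up to sign, to the product of the
three pairwise resultants. This product is $O(\nu^{LM+MN+NL})$. The
determinant for each block is unchanged when $s\nu\Id$ is subtracted from
the block, so it is bounded. Therefore $\deg\Delta\leq p$, which proves
statement (2).

\subsection{The lower bound}

Take $\sX$ upper triangular. The spectral curve is then the union of the
lines $\lambda=X_{hh}+\nu D_{hh}$. For generic phases these lines are
distinct and meet in $p$ finite points with distinct $\nu$-coordinates.
In particular $n=1$ and $\sL^\circ$ is diagonal.

At the intersection of lines $h$ and $k$, consider the condition that
$\lambda\Id-\sL$ has corank one. It is Zariski open in the upper entries
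of $\sX$, and it holds when $X_{hk}$ is the only nonzero one. For generic
upper entries, $\sL$ is thus nondiagonalizable at all $p$ values of $\nu$.
At each of them $\Gamma$ or $\Gamma^{-1}$ must have a pole. Each of these
two matrices has at most $\kappa$ poles, so $2\kappa\geq p$. This proves
statement (3).

\end{document}
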